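# A sharp convergence theorem for Bayesian learning with best responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players repeatedly play a game with an unknown parameter and adjust their strategies to a public Bayesian belief. Wu, Amin and Ozdaglar state that this process converges almost surely whenever the strategy update converges under every fixed belief. We show that this fails even with a unique equilibrium, an identifiable parameter and Gaussian noise, and we replace it with a sharp theorem. A hypothesis weaker than theirs gives convergence to the set of self-confirming equilibria outside a set of stages of density zero. A chain condition gives full convergence. Neither statement can be improved in general. We also show that an arbitrarily small change to the broadcast belief gives full convergence under their hypothesis alone, and we bound total regret in potential games independently of the horizon.

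## 1. Previous results and what is new

The main theorem of Wu, Amin and Ozdaglar [1, Theorem 1] assumes *static convergence*:

> **(A)** For every fixed belief θ, every trajectory of the strategy update converges to an equilibrium of the game with belief θ.

It asserts that beliefs and strategies converge almost surely to a self-confirming pair, and that distinguishable parameters are discarded exponentially fast.

The latest version I know of is [2, Theorem 1]. It allows any upper hemicontinuous update and adds an assumption that holds in particular when equilibria are unique. The earlier paper [3] treats stochastic-approximation step sizes. It obtains convergence to the equilibrium set from assumptions on a limiting differential inclusion, with applications to potential and dominance solvable games. These convergence theorems are all asymptotic.

The theorems of [1] and [2] are false as stated, so an improvement must also correct them. This paper proves the following.

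1. **A sharp convergence theorem (Theorem 1).** Every limit point of play is consistent with the limiting belief, with no convergence assumption. A weakening of (A) gives convergence to the equilibrium set along stages of density one. A condition (C) gives full convergence. For an identifiable parameter, both conditions concern only the true game.
2. **A counterexample and optimality (Theorems 2 and 3).** Under all the hypotheses of [1] and [2], play can diverge almost surely from every initial state. No rate can be attached to "density zero". Condition (C) is necessary if convergence is to follow from the static dynamics.
3. **Full convergence from (A) alone (Theorem 4).** A platform can achieve this while broadcasting a belief that is always arbitrarily close to the posterior. Neither continuity of the update nor isolation of equilibria is needed. A variant needs (A) only for the finitely many complete-information games.
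4. **Stronger conclusions for exact Bayesian beliefs (Theorems 5 and 6).** In potential games, total regret over the infinite horizon is $O(\log(2/p))$, where $p$ is the prior probability of the truth. This order is optimal. In identifiable Lipschitz games with enough inertia, play is exponentially asymptotic to a complete-information trajectory.

Several tools are classical:

- Hellinger products [4] and consistency of limit beliefs [5];
- chain transitivity of limit sets and their realization by pseudo-orbits [6, 7];
- invariance of limiting occupation measures [8];
- attracting but unstable rest points [9];
- the energy inequality [10] and shadowing [11].

The rule in Theorem 4 adapts hysteresis switching from adaptive control [12]. It is also related to learning by hypothesis testing [13, 14].

## 2. Model and main theorem

**The game.** There is a finite set $I$ of players, with compact strategy sets $Q_i\subset\mathbb R^{d_i}$ and $Q=\prod_iQ_i$. The parameter set $S$ is finite and the true parameter is $s^*$. The prior $\pi_1$ has full support, and $p=\pi_1(s^*)$.

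Mean payoffs $u_i^s$ are continuous. For $\theta\in\Delta(S)$ put $u_i^\theta=\sum_s\theta(s)u_i^s$. Write $\mathrm{EQ}(\theta)$ and $\mathrm{BR}(\theta,\cdot)$ for the equilibrium set and best-response correspondence of this game.

**Observations.** At stage $k$ the profile $q_k$ is played. Under parameter $s$, the observation $y_k$ has conditional density $\phi_s(\cdot\mid q_k)$ with respect to a fixed σ-finite measure. Densities are continuous in $q$. In [1], $y_k$ is the realized payoff vector.

All other randomization is collected in an independent seed ω. Everything chosen at stage $k$ is measurable with respect to $\mathcal F_k=\sigma(\omega,y_1,\dots,y_{k-1})$. Let $\mathbb P_s$ be the law under $s$, and put
$$\mathbb P_*=\mathbb P_{s^*},\qquad \mathbb P=\sum_s\pi_1(s)\mathbb P_s .$$
"Almost surely" refers to $\mathbb P_*$. The posterior given $\mathcal F_k$ is $\pi_k$.

**Broadcasts.** The platform announces a belief $\theta_k$. Broadcasts are *Bayesian* if $\theta_k=\pi_{\tau(k)}$, where $\tau(k)\le k$ is the latest update date and $\tau(k)\to\infty$. The dates may be random and arbitrarily sparse.

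**Strategies.** Let $X$ be a compact metric space, $q:X\to Q$ a continuous map, and
$$x_{k+1}\in F(\theta_{k+1},x_k),\qquad q_k=q(x_k),$$
where $F$ has nonempty values and closed graph. With $X=Q$, this covers simultaneous best response. For convex $Q$ it also covers linear best response,
$$q_{k+1}\in(1-\alpha_k)q_k+\alpha_k\mathrm{BR}(\theta_{k+1},q_k),\tag{1}$$
with constant step size. Sequential best response uses $X=Q\times I$ to record the next mover. Theorems 4–6 also allow varying step sizes.

**Self-confirming equilibria.** Let $D_s(q)\in[0,\infty]$ be the Kullback–Leibler divergence $\mathrm{KL}(\phi_{s^*}(\cdot|q)\,\|\,\phi_s(\cdot|q))$, and put
$$h_s(q)=1-\int\sqrt{\phi_s(y|q)\,\phi_{s^*}(y|q)}\,dy .$$
By Scheffé's lemma, $h_s$ is continuous. It vanishes exactly where the two laws agree. Define the closed sets
$$Z(\theta)=\{q:h_s(q)=0\text{ for all }s\in\operatorname{supp}\theta\},\qquad \mathrm{SC}(\theta)=\mathrm{EQ}(\theta)\cap Z(\theta).$$
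The *fixed points* of [1, 2] are the pairs $(\theta,q)$ with $q\in\mathrm{SC}(\theta)$.

**Two conditions.** A *θ-orbit* is a sequence with $x_{n+1}\in F(\theta,x_n)$ for all $n$. An orbit, or a subset of $X$, is *θ-consistent* if all its profiles lie in $Z(\theta)$.

For a nonempty compact $\Lambda\subset X$, let
$$G_\theta(\Lambda)=\{(x,x')\in\Lambda^2:x'\in F(\theta,x)\}.$$
An *ε-chain* in Λ is a finite sequence of at least two points of Λ whose consecutive pairs lie within ε of $G_\theta(\Lambda)$ in the maximum metric. The set Λ is *θ-chain transitive* if, for every $\varepsilon>0$, an ε-chain leads from any point of Λ to any point of Λ.

The following conditions are imposed only on beliefs with $\theta(s^*)>0$.

> **(W)** Every θ-consistent θ-orbit satisfies $\operatorname{dist}(q(x_n),\mathrm{EQ}(\theta))\to0$.
>
> **(C)** For every θ-consistent, θ-chain transitive set Λ, the set $q(\Lambda)$ is a single point of $\mathrm{EQ}(\theta)$.

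Clearly (A) implies (W). If every profile identifies $s^*$, then $Z(\theta)$ is empty unless $\theta=\delta_{s^*}$. In that case both conditions allow arbitrary cycling under all other beliefs.

**Theorem 1.** With Bayesian broadcasts, the following hold almost surely.

**(a)** The beliefs converge to some $\bar\theta$ with $\bar\theta(s^*)>0$, and $\sum_kh_s(q_k)<\infty$ for every $s\in\operatorname{supp}\bar\theta$. The set of limit points of $(x_k)$ is $\bar\theta$-consistent and $\bar\theta$-chain transitive.

**(b)** Under (W),
$$\lim_{T\to\infty}\ \sup_{k\ge1}\ \frac1T\sum_{j=k}^{k+T-1}\operatorname{dist}\big(q_j,\mathrm{SC}(\bar\theta)\big)=0 .$$
In particular, the distance tends to zero along a set of stages of density one.

**(c)** Under (C), $q_k$ converges to a point of $\mathrm{SC}(\bar\theta)$.

**(d)** Let $Y\subset Q$ be any nonempty compact set with $\frac1k\sum_{j\le k}\operatorname{dist}(q_j,Y)\to0$. Then, for each $s$,
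$$\limsup_k\frac{\log\theta_k(s)}{\tau(k)}\le-\min_YD_s .$$
If $Y=\{\bar q\}$ and $\sup_q\int\phi_{s^*}\log^2(\phi_{s^*}/\phi_s)<\infty$, the limit exists and equals $-D_s(\bar q)$.

Under (W) one may take $Y=\mathrm{SC}(\bar\theta)$. Thus the exponential rate does not require play to converge.

## 3. Proof of Theorem 1

Steps 1 and 2 hold for arbitrary adapted play. We use this again in Sections 5 and 6.

**Step 1: beliefs.** Put
$$L_k(s)=\prod_{j<k}\frac{\phi_s(y_j|q_j)}{\phi_{s^*}(y_j|q_j)},\qquad M_k(s)=\sqrt{L_k(s)}\,\exp\Big(\sum_{j<k}h_s(q_j)\Big).\tag{2}$$
Both are nonnegative $\mathbb P_*$-supermartingales starting at 1. For $M_k$ this follows from $(1-h)e^h\le1$. Hence both have finite limits.

Since $L_k(s^*)=1$ and $\pi_k(s)\propto\pi_1(s)L_k(s)$, the posterior converges to some $\bar\theta$ with $\bar\theta(s^*)>0$. If $\bar\theta(s)>0$, then $\lim L_k(s)>0$, so (2) forces $\sum_kh_s(q_k)<\infty$. By continuity, all limit points of $(q_k)$ lie in $Z(\bar\theta)$.

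**Step 2: rates.** Fix $s$ and let $\ell_j=\log(\phi_{s^*}/\phi_s)(y_j|q_j)$. By Step 1,
$$\log\pi_k(s)=-\sum_{j<k}\ell_j+O(1).$$
For integers $m\ge1$, define
$$D^m(q)=\int\phi_{s^*}\min\{\log(\phi_{s^*}/\phi_s),m\},$$
with integrand zero where $\phi_{s^*}=0$. The integrand is continuous in $q$ and lies between $-\phi_s$ and $m\phi_{s^*}$. Generalized dominated convergence shows that $D^m$ is continuous. Monotone convergence gives $D^m\uparrow D_s$.

Markov's inequality gives $\mathbb P_*(\ell_j<-t\mid\mathcal F_j)\le e^{-t}$. So the variables $\min(\ell_j,m)-D^m(q_j)$ are martingale differences with bounded variances. Almost surely their averages tend to zero for every $m$. On this event, for every $Y$ as in (d),
$$\liminf_k\frac1k\sum_{j<k}\ell_j\ \ge\ \liminf_k\frac1k\sum_{j<k}D^m(q_j)\ \ge\ \min_YD^m .$$
By compactness, $\min_YD^m\uparrow\min_YD_s$. This proves the inequality in (d).

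Under the second-moment bound, $D^m\to D_s$ uniformly, so $D_s$ is continuous. The martingale strong law then applies directly to $\ell_j-D_s(q_j)$ and gives the equality.

**Step 3: the limit set.** Fix a path on which Step 1 holds, and let Λ be the set of limit points of $(x_k)$. Since $F$ has closed graph, every limit point of $(x_k,x_{k+1})$ belongs to $G_{\bar\theta}(\Lambda)$. So for all large $k$, this pair is within $\varepsilon/2$ of $G_{\bar\theta}(\Lambda)$.

Given $x,x'\in\Lambda$, choose large $k<l$ with $x_k,x_l$ within $\varepsilon/2$ of $x,x'$. Replace $x_k,\dots,x_l$ by points of Λ within distance $\varepsilon/2$, using $x$ and $x'$ at the ends. The result is an ε-chain. This proves (a), and (c) follows at once.

**Step 4: averages.** Let $O\subset X^{\mathbb N}$ be the compact set of $\bar\theta$-orbits in Λ. Every limit point of the tails $\xi_k=(x_k,x_{k+1},\dots)$ lies in $O$. Thus $O$ is nonempty and $\operatorname{dist}(\xi_k,O)\to0$.

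By (W) and compactness, $\mathrm{SC}(\bar\theta)$ is nonempty, and $d(x)=\operatorname{dist}(q(x),\mathrm{SC}(\bar\theta))$ tends to zero along each orbit in $O$.

Take any windows $[k_n,k_n+T_n)$ with $T_n\to\infty$. Let ν be any weak limit point of the measures $T_n^{-1}\sum_j\delta_{\xi_j}$ over these windows. Shifting changes the $n$th measure by at most $2/T_n$ in total variation, so ν is shift invariant. It is carried by $O$, since $\operatorname{dist}(\xi_j,O)\to0$.

Write $\xi(m)$ for the $m$th coordinate of ξ. Invariance and dominated convergence give
$$\int d(\xi(0))\,d\nu=\lim_m\int d(\xi(m))\,d\nu=0 .$$
Hence the window averages of $d(x_j)$ tend to zero. The windows were arbitrary, so the display in (b) holds. The density statement is the Koopman–von Neumann lemma. ∎

Condition (C) is easy to check in standard cases.

**Proposition.** Condition (C) holds at a belief θ in either of these cases.

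1. Condition (W) holds at θ, and $\mathrm{SC}(\theta)$ is a single point $\bar q$ that is Lyapunov stable for θ-orbits.
2. The update is simultaneous or sequential best response, and iterated deletion of strictly dominated strategies in $u^\theta$ leaves one profile.

*Proof.* Let Λ be θ-consistent and θ-chain transitive. Letting $\varepsilon\to0$ shows that every point of Λ has a predecessor and a successor in Λ.

In case 1, fix $\varepsilon>0$. Choose δ so that orbits starting within δ of $\bar q$ stay within ε of it. Every orbit in Λ enters this open δ-ball. These orbits form a compact set, so they all enter by a common time $T$. Each point of Λ is the time-$T$ point of such an orbit, so its profile is within ε of $\bar q$.

In case 2, let $Y_i$ be the projection of $q(\Lambda)$ on $Q_i$. Going back to player $i$'s last move shows that each element of $Y_i$ is a best response to a point of $\prod_{j\ne i}Y_j$. By induction, none of these elements is ever deleted. So $q(\Lambda)$ is one profile, and it is a best response to itself. ∎

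## 4. A counterexample, and sharpness

Let $K$ be a compact convex subset of a Euclidean space, and let $g:K\times[-1,1]\to K$ be continuous. Define a two-player game $\Gamma(g)$ with $S=\{0,1\}$ and $s^*=0$. Player 1 chooses $(z,a)\in K\times[-1,1]$, and player 2 chooses $(w,b)\in K\times[0,1]$. The mean payoffs are
$$u_1^s=-|z-w|^2-(a-b+s)^2,\qquad u_2^s=-|w-g(z,a)|^2-(b-s)^2+2s .$$
Each is strongly concave in the player's own strategy. With $t=\theta(1)$, the unique best responses are
$$(z,a)=(w,\ b-t),\qquad (w,b)=(g(z,a),\ t).\tag{3}$$

The observation is the realized payoff vector. The difference of means is
$$\Delta=u^1-u^0=(2b-2a-1,\ 2b+1),$$
so $1\le|\Delta|\le5$. Hence every profile identifies $s^*$.

Under a fixed belief, $b=t$ and $a=0$ after at most three stages. From then on, play iterates the map $f=g(\cdot,0)$. The equilibria are the profiles $(v,0,v,t)$ with $f(v)=v$.

**Theorem 2.** There is a game $\Gamma(g)$, with $K$ a disc, $g$ Lipschitz and standard Gaussian payoff noise, in which simultaneous best response has the following properties.

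**(a)** For each fixed belief the equilibrium is unique, and every orbit reaches it in finitely many stages.

**(b)** If $\theta_k=\pi_k$, play almost surely fails to converge, for every full-support prior and every initial profile.

**(c)** There is an initial profile from which, for *any* sequence of broadcasts, $(\theta_k,q_k)$ converges to a fixed point only if $\theta_k=\delta_{s^*}$ for all large $k$.

*Proof.* Let $K=\{z\in\mathbb C:|z-\mathrm i/2|\le1/2\}$. Its boundary is parametrized by
$$\gamma(\psi)=e^{\mathrm i\psi}\sin\psi=\tfrac{\mathrm i}2-\tfrac{\mathrm i}2e^{2\mathrm i\psi},\qquad 0\le\psi<\pi .$$
Each nonzero point of $K$ is uniquely of the form $\rho\gamma(\psi)$ with $0<\rho\le1$ and $0<\psi<\pi$. Define $f(0)=0$ and
$$f(z)=2(\operatorname{Re}z)_+\frac{z^2}{|z|^2},\qquad g(z,a)=\tfrac{\mathrm i}2+e^{2\mathrm ia_+}\big(f(z)-\tfrac{\mathrm i}2\big).$$
Then
$$f(\rho\gamma(\psi))=\begin{cases}\rho\gamma(2\psi),&\psi<\pi/2,\\0,&\psi\ge\pi/2.\end{cases}\tag{4}$$
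The map $f$ is positively homogeneous of degree one and Lipschitz on the unit circle, so it is Lipschitz. The map $g$ follows $f$ by a rotation of $K$. Both preserve $K$ and $\partial K$. By (4), every orbit of $f$ reaches 0 in finite time. This proves (a).

Now put $t_k=\theta_k(1)$ and $d_k=(t_k-t_{k+1})_+$. By (3),
$$w_{k+2}=g(w_k,d_k)\qquad(k\ge2).\tag{5}$$

*Claim.* Suppose $d_k\to0$. Suppose also that, along one parity class of indices, $w_k\in\partial K$ for some $k\ge2$ and $d_k>0$ infinitely often. Then $\limsup|w_k|\ge\sin(\pi/8)$.

Along that class we can eventually write $w_k=\gamma(\psi_k)$. If the claim fails, then eventually $d_k<\pi/8$ and $\psi_k\in[0,\pi/8)\cup(7\pi/8,\pi)$. In the first interval $\psi_{k+2}=2\psi_k+d_k$, and in the second $\psi_{k+2}=d_k$. Either way $\psi_{k+2}<3\pi/8$, so $\psi_{k+2}$ must lie in the first interval. Thus eventually $\psi_{k+2}=2\psi_k+d_k$ always. One positive $d_k$ makes this sequence unbounded, a contradiction.

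For (c), start with $z_1=w_1=0$, so that every $w_k$ lies on $\partial K$. The only fixed point has $t=0$ and $w=0$. If $t_k\to0$ without being eventually zero, then $d_k>0$ infinitely often in some parity class. The claim then excludes $w_k\to0$.

For (b), Theorem 1(a) gives $t_k\to0$. Given $\mathcal F_k$, the log-likelihood ratio of parameter 1 to parameter 0 at stage $k$ is normal, with mean $-|\Delta|^2/2$ and variance $|\Delta|^2$. So both $\{d_k>0\}$ and $\{d_k=0\}$ have conditional probability bounded below by a positive constant. By Lévy's conditional Borel–Cantelli lemma, $d_k>0$ for infinitely many even $k$. It remains to show that $w_k\in\partial K$ for some even $k$.

Suppose that $\operatorname{Re}f(w_k)>0$ for all large even $k$. Then $w_k\neq0$ has argument $\psi_k<\pi/4$, and (4) gives
$$\operatorname{Im}f(w_k)=4\cos^2\psi_k\,\operatorname{Im}w_k\ge2\operatorname{Im}w_k>0 .$$
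By (5), for all large even $k$,
$$\operatorname{Im}w_{k+2}=\frac{1-\cos2d_k}2+\cos(2d_k)\operatorname{Im}f(w_k)+\sin(2d_k)\operatorname{Re}f(w_k)\ge\tfrac32\operatorname{Im}w_k .$$
This contradicts boundedness.

So the $\mathcal F_k$-measurable event $\{\operatorname{Re}f(w_k)\le0\}$ occurs for infinitely many even $k$. By Lévy's lemma again, almost surely $d_k=0$ at one of them. Then $\operatorname{Re}w_{k+2}\le0$, so $f(w_{k+2})=0$ and $w_{k+4}\in\partial K$.

The claim shows that $w_k\not\to0$. By continuity, any limit of play would be the equilibrium, where $w=0$. Hence play does not converge. ∎

This game satisfies Assumption 1 of [1] and Assumptions 1–3 of [2]. It refutes Theorem 1 of both papers, and also the global stability criterion in [1, Proposition 2].

The gap in [1] is in the last display of the proof of its Lemma 2. Play after a late stage is close to a static orbit on each fixed window. The argument also needs these static orbits to converge uniformly, which (A) does not provide.

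**Theorem 3.** Fix a continuous map $f:K\to K$. Consider sequential best response with $\theta_k=\pi_k$ in the family of games $\Gamma(g)$ with $g(\cdot,0)=f$.

**(a)** Let $(v_n)$ be any sequence in $K$ with $|v_{n+1}-f(v_n)|\to0$. For some game in the family, some noise law and some initial state, almost surely $w_{2n-1}=v_n$ for all $n$.

**(b)** Whether (C) holds depends only on $f$. Play converges almost surely for every game in the family, every noise law and every initial state **if and only if** (C) holds.

**(c)** Let $f$ be the map (4), so that (A) holds, and let $0\le\beta(n)=o(n)$. For some game, noise law and initial state, almost surely, for all large $n$, at least $\beta(n)$ of the first $n$ profiles are at distance at least 1 from the unique equilibrium.

*Proof.* (a) Let χ be a continuous mean-zero density on $\mathbb R^2$ supported in the ball of radius $1/2$. Set
$$\phi_0(y|q)=\chi(y-u^0(q)),\qquad \phi_1(y|q)=\tfrac12\phi_0(y|q)+\tfrac12\chi\big(y-u^0(q)-2\Delta(q)\big).$$
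These densities have the required means and are continuous in $q$. The two components of $\phi_1$ have disjoint supports. So under $s^*=0$, every observation has likelihood ratio $1/2$.

With the uniform prior, $t_k=1/(1+2^{k-1})$ and $t_k-t_{k+1}=1/(2^{1-k}+3+2^k)$. Hence $c_n=t_{2n-1}-t_{2n}$ decreases strictly to zero.

Define $e(c_n)=v_{n+1}-f(v_n)$. Interpolate linearly, keep $e$ constant above $c_1$, and put $e=0$ on $[-1,0]$. Then $e$ is continuous. Let
$$g(z,a)=\operatorname{proj}_K\big(f(z)+e(a)\big).$$
Start with $w_1=v_1$ and $b_1=t_1$, with player 1 moving first. By (3), $w_{2n+1}=g(w_{2n-1},c_n)$. Induction gives $w_{2n-1}=v_n$.

(b) By identifiability, only $\theta=\delta_0$ matters. Points of a chain transitive set have predecessors in that set, so the set lies in $\{a=b=0\}$. There the two moves are $z\leftarrow w$ and $w\leftarrow f(z)$, which depend only on $f$. Sufficiency of (C) is Theorem 1(c).

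Conversely, suppose Λ violates (C). If $q(\Lambda)$ were one point, both players' moves would fix it, and it would be an equilibrium. So Λ contains two states with different profiles.

Concatenate ε-chains going back and forth between these states, with $\varepsilon\to0$. In the resulting sequence the movers eventually alternate. Let $v_n$ be the $w$-coordinates at the successive states where player 1 is to move. Uniform continuity of $f$ gives $|v_{n+1}-f(v_n)|\to0$.

If $v_n$ converged, the $z$- and $w$-coordinates of the whole sequence would converge, contrary to its construction. Applying (a) to $(v_n)$ gives almost sure divergence.

(c) Choose nondecreasing positive integers $m(n)\to\infty$ with $m(n)(\beta(n)+1)\le n/3$ for large $n$. Build $(v_n)$ from blocks
$$\gamma(\pi/2^{m}),\ \gamma(\pi/2^{m-1}),\ \dots,\ \gamma(\pi/2)=\mathrm i,$$
where a block starting at index $j$ has length $m=m(j)$.

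Within a block, $v_{n+1}=f(v_n)$. Between blocks the errors tend to zero, since $f(\mathrm i)=0$. For large $n$, at least $\lfloor n/2\rfloor/m(n)-1\ge\beta(n)$ blocks end by index $\lfloor n/2\rfloor$. By (a), each gives a stage at most $n$ at which $|w|=1$. ∎

## 5. Full convergence from static convergence alone

By Theorem 2(c), a broadcasting rule that works under (A) alone must be able to stop changing its belief. It must also be able to assign probability zero to a parameter with positive posterior. We now show that a rule with these two features succeeds.

The quantitative bounds use the following form of the energy inequality.

**Lemma.** Let $c_j\ge0$ be adapted to a filtration $(\mathcal H_j)$, and let $U=\sum_jc_j$. Suppose that, under the mixture $\mathbb P$,
$$\mathbb E\Big[\sum_{l\ge j}c_l\,\Big|\,\mathcal H_j\Big]\le B\quad\text{for all }j,$$
where $B>0$. Then
$$\mathbb E_*U\le2B\log(2/p),\qquad \mathbb P_*(U\ge t)\le(2/p)\,e^{-t/(2B)}.\tag{6}$$

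*Proof.* We have $U^n\le n!\sum_{j_1\le\dots\le j_n}c_{j_1}\cdots c_{j_n}$. Sum over the last index, condition on $\mathcal H_{j_{n-1}}$, and repeat. This gives $\mathbb EU^n\le n!B^n$, so $\mathbb Ee^{U/(2B)}\le2$.

Since $\mathbb P_*\le\mathbb P/p$, we get $\mathbb E_*e^{U/(2B)}\le2/p$. Jensen's and Markov's inequalities give (6). ∎

**The hysteresis rule.** Fix $0<\eta\le1/(2|S|)$. Fix a measurable map $r:\Delta(S)\to\Delta(S)$ such that $r(\pi)(s)>0$ only if $\pi(s)\ge2\eta$. Put $\sigma_0=1$ and
$$\sigma_{j+1}=\inf\{k>\sigma_j:\|\pi_k-\pi_{\sigma_j}\|_2>\eta\}.$$
For $\sigma_j\le k<\sigma_{j+1}$, broadcast $\theta_k=r(\pi_{\sigma_j})$. Let $N=\#\{j\ge1:\sigma_j<\infty\}$ be the number of revisions.

**Theorem 4.** Under the hysteresis rule, let the strategy updates $F_k$ be arbitrary. They may be discontinuous and depend on time.

**(a)** The number of revisions satisfies (6) with $B=1+\eta^{-2}$. In particular, $\mathbb E_*N\le2(1+\eta^{-2})\log(2/p)$.

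**(b)** For every $s$,
$$\mathbb E_*\sum_k\mathbf 1\{\theta_k(s)>0\}\,h_s(q_k)\le2+\tfrac12\log\frac1{p\eta}.$$

**(c)** Suppose (A) holds for beliefs in the range of $r$, from every starting stage if the update depends on time. Then $(\theta_k,q_k)$ converges almost surely to a fixed point $(\bar\theta,\bar q)$. Every parameter distinguishable from $s^*$ at $\bar q$ has $\theta_k(s)=0$ for all large $k$.

*Proof.* (a) Under $\mathbb P$, the posterior is a bounded martingale. So is $(\pi_{\sigma_j})$ with respect to $\mathcal H_j=\mathcal F_{\sigma_j}$, where we use the limiting posterior if $\sigma_j=\infty$. Orthogonality of increments gives
$$\mathbb E\Big[\sum_{l>j}\|\pi_{\sigma_l}-\pi_{\sigma_{l-1}}\|_2^2\,\Big|\,\mathcal H_j\Big]\le1 .$$
The variable $c_j=\mathbf 1\{\sigma_j<\infty\}$ is at most 1 and at most $\eta^{-2}\|\pi_{\sigma_j}-\pi_{\sigma_{j-1}}\|_2^2$. The Lemma therefore applies with $B=1+\eta^{-2}$.

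(b) Let $M^*=\sup_kM_k(s)$, with $M_k$ from (2). The maximal inequality gives $\mathbb P_*(M^*\ge t)\le1/t$, so $\mathbb E_*\log M^*\le1$.

If $\theta_k(s)>0$, the rule ensures $\pi_k(s)\ge\eta$. Hence
$$\eta\le\frac{L_k(s)}p\le\frac{(M^*)^2}p\exp\Big(-2\sum_{j<k}h_s(q_j)\Big).$$
For every such $k$, therefore,
$$\sum_{j\le k}h_s(q_j)\le1+\log M^*+\tfrac12\log\frac1{p\eta}.$$
Take the supremum over these $k$, and then expectations.

(c) By (a), the broadcast is eventually a constant $\bar\theta$. Play is then a static trajectory, so it converges to some $\bar q\in\mathrm{EQ}(\bar\theta)$. By (b) and continuity of $h_s$, we have $h_s(\bar q)=0$ whenever $\bar\theta(s)>0$. ∎

Two choices of $r$ are useful.

- **Truncation.** Let $r(\pi)$ be π conditioned on $\{s:\pi(s)\ge2\eta\}$. Conditioning moves π by at most $4|S|\eta$ in $\ell^1$, and the delay adds at most $|S|\eta$. So $\|\theta_k-\pi_k\|_1\le5|S|\eta$ at every stage, and η may be arbitrarily small.
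- **Most likely parameter.** Let $r(\pi)$ be a point mass at a maximizer of π. Then (A) is needed only for the $|S|$ complete-information games.

Static loss bounds also transfer. If a nonnegative loss totals at most $R$ along every static trajectory, its total under learning is at most $R(N+1)$.

## 6. Stronger conclusions for exact Bayesian broadcasts

### 6.1 Finite total regret in potential games

Here broadcasts are Bayesian. We assume that $(\theta_k,x_k)$ is adapted to a filtration $(\mathcal G_k)$ in which $\theta_k$ is a $\mathbb P$-martingale.

This holds with $\mathcal G_k=\mathcal F_k$ if the belief is updated at every stage. It also holds with $\mathcal G_k=\mathcal F_{\tau(k)}$ if the update dates depend only on ω, and players' choices depend only on ω and the broadcasts so far.

Regret is measured under the broadcast belief:
$$R_i(\theta,q)=\max_{q_i'}u_i^\theta(q_i',q_{-i})-u_i^\theta(q).$$

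**Theorem 5.** Suppose each game $u^s$ has an exact potential $\Phi^s$ with $\max\Phi^s-\min\Phi^s\le B$. None of (A), (W), (C) is assumed.

**(a)** Under sequential best response, with mover $i(k)$ at step $k$,
$$\mathbb E_*\sum_{k=1}^\infty R_{i(k)}(\theta_{k+1},q_k)\le2B\log(2/p).$$

**(b)** Suppose $Q$ is convex, each $u_i^s$ is μ-strongly concave in $q_i$, and each $\nabla\Phi^s$ is κ-Lipschitz. Under (1), with deterministic steps $\alpha_k\le\min(1,\mu/\kappa)$,
$$\mathbb E_*\sum_{k=1}^\infty\alpha_k\sum_iR_i(\theta_{k+1},q_k)\le2B\log(2/p).$$

Both sums also satisfy the tail bound in (6).

**(c)** In (a) with unique best responses, or in (b) with $\inf_k\alpha_k>0$, the limit points of play almost surely form a connected subset of $\mathrm{SC}(\bar\theta)$. So play converges whenever that set is totally disconnected, for example countable.

*Proof.* Let $\Phi^\theta=\sum_s\theta(s)\Phi^s$, and define
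$$V(\theta,q)=\sum_s\theta(s)\big(\max\Phi^s-\Phi^s(q)\big)\in[0,B].$$
Let $c_k$ be the $k$th summand in (a) or (b). We first show that
$$c_k+V(\theta_{k+1},q_{k+1})\le V(\theta_{k+1},q_k).\tag{7}$$

In (a), equality holds by the definition of a potential. In (b), write $\theta=\theta_{k+1}$ and $v=\mathrm{BR}(\theta,q_k)-q_k$. Strong concavity gives
$$\langle\nabla\Phi^\theta(q_k),v\rangle\ge\sum_iR_i(\theta,q_k)+\tfrac\mu2|v|^2 .$$
Smoothness then gives
$$\Phi^\theta(q_k+\alpha_kv)-\Phi^\theta(q_k)\ge c_k+\tfrac12\alpha_k(\mu-\kappa\alpha_k)|v|^2\ge c_k ,$$
which is (7).

Put $V_k=V(\theta_k,q_k)$. Since $V$ is linear in θ and the belief is a martingale, (7) implies $\mathbb E[c_k+V_{k+1}\mid\mathcal G_k]\le V_k$. Summing over later stages and using (7) once more,
$$\mathbb E\Big[\sum_{l\ge k}c_l\,\Big|\,\mathcal G_{k+1}\Big]\le c_k+V_{k+1}\le B .$$
The Lemma, with $\mathcal H_k=\mathcal G_{k+1}$, proves (a) and (b).

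For (c), the regrets of the moving players tend to zero. Along any subsequence with fixed movers on which $q_k$ converges, a mover's current strategy and best response therefore tend to the same limit, by uniqueness of best responses. Hence $|q_{k+1}-q_k|\to0$.

Every player moves at least once in any $|I|$ consecutive stages, so $R_i(\bar\theta,q_k)\to0$ for all $i$. With Step 1 of Section 3, this places all limit points in $\mathrm{SC}(\bar\theta)$. Finally, a bounded sequence with vanishing increments has a connected limit set. ∎

**The order $\log(2/p)$ in (a) is optimal.** Take one player, $Q=S=\{1,\dots,n\}$, and noiseless payoff $\mathbf 1\{q=s\}$. Let $\pi_1(s)\propto4^{-s}$, $s^*=n$, $q_1=1$ and $\theta_k=\pi_k$. The player tries $1,2,\dots,n$ in turn, and each of the first $n-1$ regrets is at least $3/4$. Here $B=1$ and $\log(2/p)\le n\log4$.

### 6.2 Inertia

The last result shows that static convergence does suffice when learning is fast relative to strategy adjustment. It allows continua of equilibria and does not assume (C).

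**Theorem 6.** Let $Q$ be convex, let $q_1$ lie in its relative interior, and let $\theta_k=\pi_k$. Let play follow (1) with $\alpha_k\in[0,1)$. Suppose BR is single-valued, jointly Lipschitz, and κ-Lipschitz in $q$. Put $D=\min_{s\ne s^*}\min_QD_s$, and suppose
$$(1+\kappa)\limsup_k\alpha_k<1-e^{-D}.$$
Then almost surely there is a trajectory $(\hat q_k)_{k\ge k_0}$ of (1) in $Q$, with constant belief $\delta_{s^*}$, such that $|q_k-\hat q_k|\to0$ exponentially.

In particular, if the complete-information dynamics converge to equilibrium from every stage and profile, then play converges to a complete-information equilibrium.

*Proof.* Choose $\alpha>\limsup\alpha_k$ and λ such that
$$e^{-D}<\lambda<m:=1-(1+\kappa)\alpha .$$
Step 2 of Section 3, with $Y=Q$, gives $\|\theta_k-\delta_{s^*}\|=O(\lambda^k)$ almost surely.

On the affine hull of $Q$, define
$$\Psi_k(x)=x+\alpha_k\big(\mathrm{BR}(\delta_{s^*},\operatorname{proj}_Qx)-x\big).$$
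For large $k$, this is the identity plus a $(1-m)$-Lipschitz map. It is therefore a bijection with a $1/m$-Lipschitz inverse. Also $|q_{k+1}-\Psi_k(q_k)|\le C\lambda^k$ for some random $C<\infty$.

For large $k$ and $n\ge k$, put $\hat q_k^{\,n}=\Psi_k^{-1}\circ\dots\circ\Psi_{n-1}^{-1}(q_n)$, so that $\hat q_k^{\,k}=q_k$. Then
$$|\hat q_k^{\,n+1}-\hat q_k^{\,n}|\le Cm^{-(n+1-k)}\lambda^n .$$
Since $\lambda<m$, the limit $\hat q_k=\lim_n\hat q_k^{\,n}$ exists. It satisfies $\hat q_{k+1}=\Psi_k(\hat q_k)$ and $|\hat q_k-q_k|=O(\lambda^k)$.

It remains to check that $\hat q_k\in Q$. If $Q$ contains the relative ball of radius ρ around $q_k$, then by convexity it contains the one of radius $(1-\alpha_k)\rho$ around $q_{k+1}$. So the distance from $q_k$ to the relative boundary is at least $c(1-\alpha)^k$ for some $c>0$. Since $1-\alpha\ge m>\lambda$, we have $\hat q_k\in Q$ for all large $k$. ∎

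## References

1. M. Wu, S. Amin, A. Ozdaglar. Multi-agent Bayesian learning with best response dynamics: convergence and stability. arXiv:2109.00719, 2021.
2. M. Wu, S. Amin, A. Ozdaglar. Convergence and stability of coupled belief–strategy learning dynamics in continuous games. *Mathematics of Operations Research*, 2025, doi:10.1287/moor.2022.0161. Statements are cited from arXiv:2206.05637.
3. M. Wu, S. Amin, A. Ozdaglar. Multi-agent Bayesian learning with adaptive strategies: convergence and stability. arXiv:2010.09128, 2020.
4. S. Kakutani. On equivalence of infinite product measures. *Annals of Mathematics* 49, 1948.
5. D. Easley, N. Kiefer. Controlling a stochastic process with unknown parameters. *Econometrica* 56, 1988.
6. M. Benaïm, M. Hirsch. Asymptotic pseudotrajectories and chain recurrent flows, with applications. *Journal of Dynamics and Differential Equations* 8, 1996.
7. M. Benaïm, J. Hofbauer, S. Sorin. Stochastic approximations and differential inclusions. *SIAM Journal on Control and Optimization* 44, 2005.
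8. M. Faure, G. Roth. Ergodic properties of weak asymptotic pseudotrajectories for set-valued dynamical systems. *Stochastics and Dynamics* 13, 2013.
9. R. Vinograd. The inadequacy of the method of characteristic exponents for the study of nonlinear differential equations. *Matematicheskii Sbornik* 41, 1957.
10. A. Garsia. *Martingale Inequalities*. Benjamin, 1973.
11. M. Hirsch. Asymptotic phase, shadowing and reaction-diffusion systems. In *Differential Equations, Dynamical Systems, and Control Science*, Dekker, 1994.
12. A. Morse, D. Mayne, G. Goodwin. Applications of hysteresis switching in parameter adaptive control. *IEEE Transactions on Automatic Control* 37, 1992.
13. D. Foster, H. P. Young. Learning, hypothesis testing, and Nash equilibrium. *Games and Economic Behavior* 45, 2003.
14. H. Wang, M. Wu. How learning selects equilibria and when it leads to collusion. arXiv:2610.36306, 2026.
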